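\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\w}{{\underline w}}
\newcommand{\wdeg}{\deg_{\underline w}}
\newcommand{\wrank}{\operatorname{rk}_{\underline w}}
\newcommand{\Dw}{\Delta_{\underline w}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Good polarizations on reducible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(C,\w)$ be a polarized nodal curve with smooth components. Brivio and Favale conjectured that $\w$ is good if and only if $\OO_C$ is $\w$-stable, and proved this for curves of compact type. We prove the conjecture for all nodal curves and, more generally, for all connected reduced curves with smooth components, whatever their singularities. The proof rests on a sharp comparison between a depth one sheaf and its restrictions to the components. We then apply the result to the stability of vector bundles and of coherent systems obtained by the dual span construction.
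\end{abstract}

\maketitle

\section*{Introduction}

On a reducible curve $C$, the rank, the degree and the stability of a sheaf depend on a polarization $\w$, that is, on a choice of weights for the components. Moduli spaces exist for every choice: see \cite{OS} and \cite{Ses} for depth one sheaves, and \cite{KN} for coherent systems. However, basic facts about smooth curves fail for some polarizations. For instance, $\OO_C$ can be unstable, and a globally generated sheaf can have negative $\w$-degree.

To single out the polarizations for which this does not happen, Brivio and Favale considered in \cite{BF2} the number
$$\Dw(E)=\wdeg(E)-\sum_i\deg(E_i),$$
where $E$ is a depth one sheaf and $E_i$ is its restriction, modulo torsion, to the component $C_i$. They called $\w$ {\it good} if $\Dw(E)\geq 0$ for every $E$, with equality exactly when $E$ is locally free. Good polarizations are the setting of their work on BGN extensions and on higher rank Brill--Noether loci of nodal curves (\cite{BF3}, \cite{BF4}).

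Goodness is a condition on sheaves of all multiranks, while the stability of $\OO_C$ amounts to finitely many linear inequalities. In \cite{BF2} it is shown that goodness implies the stability of $\OO_C$ and that the converse holds on curves of compact type. For other nodal curves, sufficient conditions for goodness are given there, and the following is proposed.

\medskip
\noindent{\bf Conjecture} (\cite{BF2}). {\it Let $(C,\w)$ be a polarized nodal curve with smooth components. Then $\w$ is good if and only if $\OO_C$ is $\w$-stable.}
\medskip

To the best of our knowledge, the general case has remained open. We prove it without any assumption on the singularities of $C$. The following statement is part of Theorem \ref{THM:main}.

\medskip
\noindent{\bf Theorem A.} {\it Let $C$ be a connected reduced projective curve with smooth components and let $\w$ be a polarization on it. Then $\w$ is good if and only if $\OO_C$ is $\w$-stable.}
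\medskip

The statement becomes false if the components are allowed to be singular, see Remark \ref{REM:singular}. Theorem A follows from the computation of the minimum of $\Dw$ in each multirank, which is carried out in Theorem \ref{THM:length} and Corollary \ref{COR:min}.

\medskip
\noindent{\bf Theorem B.} {\it Let $(C,\w)$ be as in Theorem A and let $E$ be a depth one sheaf on $C$. For $t\geq 1$, let $B_t$ be the union of the components on which $E$ has rank at least $t$. Then
$$\Dw(E)\geq\sum_{t\geq 1}\wdeg(\OO_{B_t}),$$
and the bound is attained in every multirank. If $E$ has the same rank on all components, equality holds if and only if $E$ is locally free.}
\medskip

The argument is elementary. We rebuild $C$ by adding one component at a time, in order of decreasing rank. Each gluing then costs at most the rank on the new component times the length of its intersection with the previous ones. Viewed as a function of the multirank, the bound in Theorem B is the Lov\'asz extension of the set function $B\mapsto\wdeg(\OO_B)$. The decomposition into level sets which defines it is a standard tool in the theory of submodular functions, see \cite{Lov}.

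In the last part of the paper we recover stability on $C$ from stability on the components. For curves of compact type this was done by Teixidor i Bigas for vector bundles (\cite{T}), and by Brivio and Favale for coherent systems (\cite{BF1}). The latter apply their criterion to the dual span construction of Butler (\cite{But}). Theorem A allows us to treat arbitrary curves with smooth components, see Theorem \ref{THM:systems} and Corollary \ref{COR:span}.

\medskip
\noindent{\bf Theorem C.} {\it Let $C$ be as in Theorem A and assume that $\OO_C$ is $\w$-stable. Let $L$ be a line bundle of multidegree $(d_1,\dots,d_\gamma)$ and total degree $d$. Let $W\subseteq H^0(L)$ be a generating subspace of dimension $r+1\geq 2$ which injects into $H^0(L_i)$ for every $i$. Then the dual span of $(L,W)$ is $(\w,\alpha)$-stable for
$$\alpha>\max\Big\{(r-1)d,\ \frac{r\max_i(d_i/w_i)-d}{r+1}\Big\}.$$}

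Section 1 fixes the notation and collects some preliminary facts. Section 2 contains the proof of Theorem B. In Section 3 we prove Theorem A and describe all good polarizations of a nodal curve. Section 4 deals with vector bundles and coherent systems, and ends with the proof of Theorem C.

\section{Reduced curves and depth one sheaves}
\label{SEC:prelim}

Throughout, $C$ is a connected reduced projective curve over $\mathbb C$ whose irreducible components $C_1,\dots,C_\gamma$ are smooth, with $\gamma\geq 2$. Any number of components may pass through a point, with any tangencies and any embedding dimension. A {\it subcurve} $B$ is a non-empty union of components, with its reduced structure, and it is {\it proper} if $B\neq C$. It need not be connected. We write $i\in B$ for $C_i\subseteq B$, and $\mathcal I_B$ for the ideal sheaf of $B$.

The {\it torsion} of a coherent sheaf is its largest subsheaf with finite support. A sheaf $E$ has {\it depth one} if its torsion is zero. For such a sheaf and a subcurve $B$ we put
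$$E_B=(E\otimes\OO_B)/\text{torsion},\qquad E_i=E_{C_i}.$$
As $C_i$ is smooth, $E_i$ is a vector bundle on $C_i$. If $r_i\geq 0$ is its rank, we call $(r_1,\dots,r_\gamma)$ the {\it multirank} of $E$.

The natural map $E\to\bigoplus_iE_i$ is an isomorphism away from the singular points of $C$. Hence it is injective and its cokernel has finite length, which we denote by $\ell(E)$ (for nodal curves, see \cite{Ses}). Thus
\begin{equation}
\label{EQ:ell}
\chi(E)=\sum_{i=1}^\gamma\chi(E_i)-\ell(E).
\end{equation}
We set $\delta_B=\ell(\OO_B)$. When $C$ is nodal, $\delta_B$ is the number of nodes of $B$. If $E$ is locally free of rank $r$, tensoring the inclusion $\OO_B\subseteq\bigoplus_{i\in B}\OO_{C_i}$ with $E$ gives
\begin{equation}
\label{EQ:free}
\ell(E_B)=r\delta_B.
\end{equation}

A {\it polarization} is a vector $\w=(w_1,\dots,w_\gamma)$ of positive rational numbers with sum $1$. We write $w_B=\sum_{i\in B}w_i$ and define
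$$\wrank(E)=\sum_{i=1}^\gamma w_ir_i,\qquad \wdeg(E)=\chi(E)-\wrank(E)\chi(\OO_C).$$
Both are additive in exact sequences. A depth one sheaf $E\neq0$ is {\it $\w$-stable} if
$$\frac{\wdeg(F)}{\wrank(F)}<\frac{\wdeg(E)}{\wrank(E)}$$
for every subsheaf $0\neq F\subsetneq E$, and {\it $\w$-semistable} if the weak inequality holds.

A subsheaf of finite positive colength has the same $\w$-rank as the ambient sheaf and smaller $\w$-degree. So it suffices to test the subsheaves whose quotient has depth one. Equivalently, one tests the opposite inequality on the depth one quotients of $E$ other than $0$ and $E$.

\begin{definition}[\cite{BF2}]
For a depth one sheaf $E$, let
$$\Dw(E)=\wdeg(E)-\sum_{i=1}^\gamma\deg(E_i).$$
The polarization $\w$ is good if $\Dw(E)\geq 0$ for every depth one sheaf $E$, with equality if and only if $E$ is locally free.
\end{definition}

Put $\lambda_i=\chi(\OO_{C_i})-w_i\chi(\OO_C)$. From \eqref{EQ:ell} and the Riemann--Roch theorem on each $C_i$ we get
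\begin{equation}
\label{EQ:Delta}
\Dw(E)=\sum_{i=1}^\gamma r_i\lambda_i-\ell(E).
\end{equation}
In particular, for any subcurve $B$,
\begin{equation}
\label{EQ:OB}
\Dw(\OO_B)=\wdeg(\OO_B)=\chi(\OO_B)-w_B\chi(\OO_C)=\sum_{i\in B}\lambda_i-\delta_B.
\end{equation}
This number is zero for $B=C$. Hence, by \eqref{EQ:free} and \eqref{EQ:Delta}, $\Dw$ vanishes on locally free sheaves.

The next lemma is standard.

\begin{lemma}
\label{LEM:OC}
The sheaf $\OO_C$ is $\w$-stable (resp.\ $\w$-semistable) if and only if $\wdeg(\OO_B)>0$ (resp.\ $\geq 0$) for every proper subcurve $B$.
\end{lemma}

\begin{proof}
A depth one quotient of $\OO_C$ is determined by its stalks at the generic points of $C$, and the local rings of $C$ at these points are fields. So the depth one quotients other than $0$ and $\OO_C$ are the sheaves $\OO_B$ with $B$ a proper subcurve. Since $\wdeg(\OO_C)=0$, the assertion follows.
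\end{proof}

\section{A sharp comparison with the restrictions}

In this section we find the largest value of $\ell(E)$ for a given multirank. We begin by studying the effect of adding one component to a subcurve.

\begin{lemma}
\label{LEM:step}
Let $B$ be a subcurve, let $C_j$ be a component not contained in $B$, and put $B'=B\cup C_j$. Let $E$ be a depth one sheaf of rank $r_j$ on $C_j$. Then:
\begin{enumerate}
\item $\ell(E_{B'})-\ell(E_B)\leq r_j(\delta_{B'}-\delta_B)$;
\item if equality holds in (1) and $E_B$ is locally free of rank $r_j$ on $B$, then $E_{B'}$ is locally free of rank $r_j$ on $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the finite scheme defined by the ideal $\mathcal I_B+\mathcal I_{C_j}$. The exact sequence
\begin{equation}
\label{EXSEQ:O}
0\to\OO_{B'}\to\OO_B\oplus\OO_{C_j}\to\OO_Z\to 0
\end{equation}
and \eqref{EQ:ell} give $\length(\OO_Z)=\delta_{B'}-\delta_B$.

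The map $E_{B'}\to E_B\oplus E_j$ is an isomorphism away from finitely many points, so it is injective. We obtain an exact sequence
\begin{equation}
\label{EXSEQ:E}
0\to E_{B'}\to E_B\oplus E_j\to Q\to 0,
\end{equation}
and \eqref{EQ:ell} gives $\length(Q)=\ell(E_{B'})-\ell(E_B)$.

The sheaf $E_{B'}$ surjects onto each of the two summands. Therefore both maps $E_B\to Q$ and $E_j\to Q$ are surjective. It follows that $Q$ is annihilated by $\mathcal I_B$ and by $\mathcal I_{C_j}$, so it is a quotient of both $E_B\otimes\OO_Z$ and $E_j\otimes\OO_Z$. As $E_j$ is locally free of rank $r_j$ on $C_j$, we conclude that
$$\length(Q)\leq r_j\length(\OO_Z).$$

(2) Write $r=r_j$. Away from $Z$ there is nothing to prove, so we fix $p\in Z$ and work with stalks at $p$. By assumption, the surjections $E_B\otimes\OO_Z\to Q$ and $E_j\otimes\OO_Z\to Q$ are maps between sheaves of the same length. Hence they are isomorphisms.

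Choose $e_1,\dots,e_r\in E_{B',p}$ whose images form a basis of $E_{j,p}$. By \eqref{EXSEQ:E}, the images of $e_a$ in $Q_p$ through $E_B$ and through $E_j$ differ by a sign. So the images of $e_1,\dots,e_r$ generate $(E_B\otimes\OO_Z)_p$. By Nakayama's lemma they generate the free module $E_{B,p}$ of rank $r$, and thus they form a basis of it.

These elements define a morphism from the direct sum of $r$ copies of \eqref{EXSEQ:O} to \eqref{EXSEQ:E}, which is an isomorphism on the middle terms. The induced map $\OO_{Z,p}^{\oplus r}\to Q_p$ is then surjective, and it is bijective because the lengths agree. By the snake lemma, $\OO_{B',p}^{\oplus r}\to E_{B',p}$ is an isomorphism.
\end{proof}

\begin{definition}
The level curves of a multirank $(r_1,\dots,r_\gamma)$ are the subcurves
$$B_t=\bigcup_{r_i\geq t}C_i,\qquad 1\leq t\leq s=\max_i r_i.$$
\end{definition}

The component $C_i$ lies in exactly $r_i$ level curves. Hence, for any real numbers $a_1,\dots,a_\gamma$,
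\begin{equation}
\label{EQ:level}
\sum_{i=1}^\gamma r_ia_i=\sum_{t=1}^s\ \sum_{i\in B_t}a_i.
\end{equation}

\begin{theorem}
\label{THM:length}
Let $E$ be a depth one sheaf on $C$ with level curves $B_1,\dots,B_s$. Then
$$\ell(E)\leq\sum_{t=1}^s\delta_{B_t}.$$
If $E$ has multirank $(r,\dots,r)$, equality holds if and only if $E$ is locally free.
\end{theorem}

\begin{proof}
Number the components so that $r_1\geq\dots\geq r_\gamma$, and let $D_j=C_1\cup\dots\cup C_j$. Put $m_1=0$ and $m_j=\delta_{D_j}-\delta_{D_{j-1}}$ for $j\geq2$, so that $\delta_{D_j}=\sum_{i\leq j}m_i$.

We have $\ell(E_{D_1})=0$ and $E_{D_\gamma}=E$. Lemma \ref{LEM:step}(1) gives
\begin{equation}
\label{EQ:telescope}
\ell(E)=\sum_{j=2}^\gamma\big(\ell(E_{D_j})-\ell(E_{D_{j-1}})\big)\leq\sum_{j=1}^\gamma r_jm_j.
\end{equation}
By the choice of the numbering, every level curve is one of the $D_j$. Hence $\sum_{i\in B_t}m_i=\delta_{B_t}$, and by \eqref{EQ:level} the right hand side of \eqref{EQ:telescope} is $\sum_t\delta_{B_t}$.

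Now assume that the multirank is $(r,\dots,r)$, so that the bound is $r\delta_C$. If $E$ is locally free, equality holds by \eqref{EQ:free}. Conversely, if equality holds, then it holds in each application of Lemma \ref{LEM:step}(1). The sheaf $E_{D_1}=E_1$ is locally free of rank $r$. By Lemma \ref{LEM:step}(2) and induction on $j$, every $E_{D_j}$ is locally free of rank $r$ on $D_j$. In particular $E$ is locally free.
\end{proof}

We can now deduce Theorem B.

\begin{corollary}
\label{COR:min}
Let $\w$ be any polarization and let $E$ be a depth one sheaf with level curves $B_1,\dots,B_s$. Then
$$\Dw(E)\geq\sum_{t=1}^s\wdeg(\OO_{B_t}).$$
The sheaf $\bigoplus_t\OO_{B_t}$ has the same multirank as $E$ and attains this bound. If $E$ has constant multirank, equality holds if and only if $E$ is locally free.
\end{corollary}

\begin{proof}
By \eqref{EQ:Delta}, \eqref{EQ:level} and \eqref{EQ:OB} we have
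$$\Dw(E)-\sum_{t=1}^s\wdeg(\OO_{B_t})=\sum_{t=1}^s\delta_{B_t}-\ell(E).$$
So the first and the last assertion follow from Theorem \ref{THM:length}. The second follows from \eqref{EQ:OB}, since $\Dw$ is additive on direct sums.
\end{proof}

\section{Good polarizations and stability of $\OO_C$}

\begin{theorem}
\label{THM:main}
Let $C$ be a curve as in Section \ref{SEC:prelim} and let $\w$ be a polarization on it. The following are equivalent:
\begin{enumerate}
\item $\w$ is good;
\item $\OO_C$ is $\w$-stable;
\item $\chi(\OO_B)>w_B\chi(\OO_C)$ for every proper subcurve $B$;
\item every globally generated depth one sheaf which is not a trivial vector bundle has positive $\w$-degree.
\end{enumerate}
Moreover, $\Dw(E)\geq0$ for all depth one sheaves $E$ if and only if $\OO_C$ is $\w$-semistable.
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) follows from Lemma \ref{LEM:OC} and \eqref{EQ:OB}.

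$(3)\Rightarrow(1)$. Let $E\neq0$ be a depth one sheaf. Each term $\wdeg(\OO_{B_t})$ in Corollary \ref{COR:min} is positive if $B_t\neq C$ and zero if $B_t=C$. Hence $\Dw(E)\geq0$.

Suppose that $\Dw(E)=0$. Then all the level curves are equal to $C$, so $E$ has constant multirank. Moreover equality holds in Corollary \ref{COR:min}, so $E$ is locally free. We have already seen that $\Dw$ vanishes on locally free sheaves.

$(1)\Rightarrow(4)$. If $E$ is globally generated, so is each $E_i$. Therefore
$$\wdeg(E)=\Dw(E)+\sum_i\deg(E_i)\geq0.$$
If $\wdeg(E)=0$, then $\Dw(E)=0$, so $E$ is locally free, say of rank $r$. A choice of $r$ general sections gives a map $\OO_C^{\oplus r}\to E$ which is an isomorphism at all the generic points of $C$. This map is injective, and its cokernel has length $\chi(E)-r\chi(\OO_C)=\wdeg(E)=0$. So $E$ is trivial.

$(4)\Rightarrow(3)$. Apply (4) to the sheaf $\OO_B$.

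The last assertion follows from Lemma \ref{LEM:OC}, \eqref{EQ:OB} and Corollary \ref{COR:min}.
\end{proof}

For nodal curves, the theorem gives an explicit description of all good polarizations. Let $k_B$ be the number of points in which a proper subcurve $B$ meets the rest of $C$. A {\it rational tail} is a rational component $C_i$ with $k_{C_i}=1$.

\begin{corollary}
\label{COR:nodal}
Let $C$ be nodal, of arithmetic genus $p_a$.
\begin{enumerate}
\item If $p_a=0$, every polarization is good.
\item If $p_a\geq1$ and $C$ has a rational tail, no polarization is good.
\item If $p_a=1$ and $C$ has no rational tails, every polarization is good.
\item If $p_a\geq2$, then $\w$ is good if and only if
$$\big|(2p_a-2)w_B-\deg(\omega_C|_B)\big|<k_B$$
for every proper subcurve $B$. Such polarizations exist whenever $C$ has no rational tails.
\end{enumerate}
\end{corollary}

\begin{proof}
We check condition (3) of Theorem \ref{THM:main}.

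(1) For a proper subcurve $B$ we have $h^1(\OO_B)=0$, so $\chi(\OO_B)\geq1>w_B$.

(2) Let $C_i$ be a rational tail and let $B$ be the union of the other components. Then $\chi(\OO_B)=\chi(\OO_C)$, so $\wdeg(\OO_B)=w_i\chi(\OO_C)\leq0$.

(3) By adjunction, $\deg(\omega_C|_B)=k_B-2\chi(\OO_B)$. Hence, for any $p_a$,
\begin{equation}
\label{EQ:adj}
2\wdeg(\OO_B)=k_B+(2p_a-2)w_B-\deg(\omega_C|_B).
\end{equation}
If there are no rational tails, $\omega_C$ has non-negative degree on every component. For $p_a=1$ all these degrees are zero, and \eqref{EQ:adj} equals $k_B>0$.

(4) Replacing $B$ with the union of the remaining components leaves $k_B$ unchanged and changes the sign of $(2p_a-2)w_B-\deg(\omega_C|_B)$. So the first assertion follows from \eqref{EQ:adj}. If there are no rational tails, the numbers $\deg(\omega_C|_{C_i})/(2p_a-2)$ are non-negative and have sum $1$. Any polarization close enough to this vector satisfies the inequalities.
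\end{proof}

\begin{remark}
\label{REM:singular}
\rm
The smoothness of the components cannot be dropped from Theorem \ref{THM:main}. For a sheaf $E_i$ of rank $r_i$ on a singular component, we use the usual degree $\chi(E_i)-r_i\chi(\OO_{C_i})$, so that \eqref{EQ:Delta} still holds.

Let $C_1$ and $C_2$ be two copies of a cuspidal plane cubic. Glue them transversally at the cusps, so that $\OO_C=\OO_{C_1}\times_{\mathbb C}\OO_{C_2}$ and $\delta_C=1$. For $\w=(\frac12,\frac12)$ we have $\wdeg(\OO_{C_i})=\frac12$, so $\OO_C$ is $\w$-stable.

Let $E_i$ be the direct image of the structure sheaf of the normalization of $C_i$. Its fibre at the cusp is $\mathbb C[u]/(u^2)$, which has dimension $2$. Identify the two fibres and let $E$ be the kernel of the difference map $E_1\oplus E_2\to\mathbb C^2$. Then $E$ is a depth one sheaf on $C$ with restrictions $E_1$ and $E_2$, and $\ell(E)=2$. Therefore $\Dw(E)=\delta_C-2=-1$, and $\w$ is not good.
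\end{remark}

\section{Stability of vector bundles and coherent systems}

We first consider vector bundles. For curves of compact type, the following criterion goes back to Teixidor i Bigas (\cite{T}).

\begin{proposition}
\label{PROP:bundles}
Let $C$ be a curve as in Section \ref{SEC:prelim} and let $\w$ be any polarization. Let $E$ be a vector bundle on $C$ whose restrictions $E_i$ are semistable. Then $E$ is $\w$-semistable if and only if
$$\chi(E_B)\geq w_B\chi(E)$$
for every proper subcurve $B$. If these inequalities are strict and some $E_i$ is stable, then $E$ is $\w$-stable.
\end{proposition}

\begin{proof}
The condition is necessary because $E_B$ is a quotient of $E$. Conversely, let $r$ be the rank of $E$ and let $G\neq0$ be a depth one quotient, with multirank $(s_1,\dots,s_\gamma)$ and level curves $B_t$. Since $G_i$ is a quotient of $E_i$, we have $\chi(G_i)\geq s_i\chi(E_i)/r$. By Theorem \ref{THM:length}, \eqref{EQ:level} and \eqref{EQ:free},
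$$\chi(G)\geq\sum_t\Big(\frac1r\sum_{i\in B_t}\chi(E_i)-\delta_{B_t}\Big)=\frac1r\sum_t\chi(E_{B_t})\geq\wrank(G)\frac{\chi(E)}r.$$
So $E$ is $\w$-semistable.

Under the stronger assumptions, suppose that equality holds throughout. Then all the $B_t$ are equal to $C$, so the $s_i$ are all equal. On a component where $E_i$ is stable, equality forces $s_i=r$. Hence $G=E$.
\end{proof}

A {\it coherent system} is a pair $(E,V)$, where $E$ is a depth one sheaf and $V$ is a subspace of $H^0(E)$. For $\alpha>0$ and $E\neq0$ we put
$$\mu_{\w,\alpha}(E,V)=\frac{\wdeg(E)+\alpha\dim V}{\wrank(E)}.$$
Following \cite{KN}, $(E,V)$ is {\it $(\w,\alpha)$-stable} if $\mu_{\w,\alpha}(F,U)<\mu_{\w,\alpha}(E,V)$ for all pairs $(F,U)\neq(E,V)$ with $0\neq F\subseteq E$ and $U\subseteq V\cap H^0(F)$.

The idea of deducing stability for large $\alpha$ from the number of sections on each component is taken from \cite[Section 3]{BF1}. There the curve is of compact type, with components of genus at least $2$, and the polarization is arbitrary. Theorem \ref{THM:main} supplies the degree estimate which is needed on a general $C$.

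\begin{theorem}
\label{THM:systems}
Let $C$ be a curve as in Section \ref{SEC:prelim} and assume that $\OO_C$ is $\w$-stable. Let $(E,V)$ be a coherent system with $E$ locally free of rank $r\geq1$ and $\dim V=k$. Put $d_i=\deg(E_i)$ and $d=\sum_id_i$. Assume that, for every $i$:
\begin{enumerate}
\item $V$ injects into $H^0(E_i)$ and generically generates $E_i$;
\item for every quotient bundle $G$ of $E_i$ of rank $s$ with $0<s<r$, the image of $V$ in $H^0(G)$ has dimension greater than $ks/r$.
\end{enumerate}
Then $(E,V)$ is $(\w,\alpha)$-stable for
$$\alpha>\max\Big\{(r-1)d,\ \frac{rM-d}{k}\Big\},\qquad\text{where } M=\max_i\frac{d_i}{w_i}.$$
\end{theorem}

\begin{proof}
By (1), all the $d_i$ are non-negative. We have $\wdeg(E)=d$, and we put $\mu=\mu_{\w,\alpha}(E,V)=(d+\alpha k)/r$. The assumption on $\alpha$ gives $\mu>M$.

Let $(F,U)\neq(E,V)$ be a subsystem with $F\neq0$. If $E/F$ has finite support, then clearly $\mu_{\w,\alpha}(F,U)<\mu$. Otherwise, enlarging $F$ and $U$, we may assume that $G=E/F$ is a non-zero depth one sheaf and that $U=V\cap H^0(F)$. Let $V'\subseteq H^0(G)$ be the image of $V$. By additivity, it is enough to prove that $\mu_{\w,\alpha}(G,V')>\mu$.

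Let $(s_1,\dots,s_\gamma)$ be the multirank of $G$, and let $s=s_j$ be its largest entry. Each $G_i$ is a quotient of $E_i$, so it is generically generated and $\deg(G_i)\geq0$. By Theorem \ref{THM:main} the polarization is good, hence
\begin{equation}
\label{EQ:degG}
\wdeg(G)\geq\sum_i\deg(G_i)\geq0.
\end{equation}

Assume first that $s<r$. Applying (2) to $G_j$, we get $r\dim V'\geq ks+1$. Since $\wrank(G)\leq s$ and $\alpha>(r-1)d\geq sd$, we obtain
$$\mu_{\w,\alpha}(G,V')\geq\frac{\alpha\dim V'}{s}\geq\frac{\alpha k}r+\frac{\alpha}{rs}>\mu.$$

Assume now that $s=r$. Then $G_j=E_j$, so $\dim V'=k$ by (1). The set $I=\{i\mid s_i<r\}$ is not empty, because $F\neq0$. Therefore
$$\eta=r-\wrank(G)\geq\sum_{i\in I}w_i>0.$$
For $i\notin I$ we have $G_i=E_i$, so \eqref{EQ:degG} gives $\wdeg(G)\geq d-\sum_{i\in I}d_i\geq d-M\eta$. It follows that
$$\wdeg(G)+\alpha k\geq r\mu-M\eta>\mu(r-\eta)=\mu\wrank(G),$$
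as required.
\end{proof}

Let $L$ be a line bundle on $C$ and let $W\subseteq H^0(L)$ be a subspace of dimension $r+1\geq2$ which generates $L$. Let $E$ be the dual of the kernel of the evaluation map, so that we have an exact sequence of vector bundles
\begin{equation}
\label{EXSEQ:span}
0\to L^{-1}\to W^*\otimes\OO_C\to E\to0.
\end{equation}
The {\it dual span} of $(L,W)$ is the pair formed by $E$ and the image $V$ of $W^*$ in $H^0(E)$, see \cite{But} and \cite[Section 4]{BF1}. We conclude with the proof of Theorem C.

\begin{corollary}
\label{COR:span}
Assume that $\OO_C$ is $\w$-stable and that $W$ injects into $H^0(L_i)$ for every $i$. Put $d_i=\deg(L_i)$ and $d=\sum_id_i$. Then $\dim V=r+1$, and $(E,V)$ is $(\w,\alpha)$-stable for
$$\alpha>\max\Big\{(r-1)d,\ \frac{r\max_i(d_i/w_i)-d}{r+1}\Big\}.$$
\end{corollary}

\begin{proof}
The sequence \eqref{EXSEQ:span} remains exact on each $C_i$, so $W^*$ generates $E_i$ and $\deg(E_i)=d_i$. Since $h^0(L_i)\geq2$, we have $d_i>0$ and $H^0(L_i^{-1})=0$. Thus $W^*$ injects into $H^0(E_i)$. This gives $\dim V=r+1$ and condition (1) of Theorem \ref{THM:systems}.

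Moreover $H^0(E_i^*)=\Ker(W\to H^0(L_i))=0$, so $E_i$ has no non-zero trivial quotient bundle. A quotient bundle of rank $s$ with $0<s<r$ is generated by the image of $V$, and it would be trivial if this image had dimension $s$. So the image has dimension at least $s+1>s(r+1)/r$. This is condition (2), and Theorem \ref{THM:systems} applies with $k=r+1$.
\end{proof}

\end{document}
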